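\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Operator splitting for the KdV equation over long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known error bounds for splitting the Korteweg--de Vries (KdV) equation into its Airy and Burgers parts grow exponentially in time. We prove polynomial bounds for arbitrary data in $H^s(\R)$, $s\ge10$. Strang splitting with step size $\tau$ forms no shocks and stays bounded in $H^s$ up to time $c/\tau$, and on this whole interval its error in the maximum norm is at most $C\tau^2(1+t)^2$. For Godunov splitting the bound is $C\tau(1+t)$. No smallness, spatial decay or frequency filter is needed. The error analysis rests on a property of the KdV equation itself: the second primitive of the solution is a convex and increasing function of the initial data. We deduce that perturbations of any smooth solution grow at most linearly in time, which is optimal.
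\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the approximation, over long times, of real solutions of the KdV equation on the line,
\begin{equation}\label{kdv}
u_t=Au+B(u),\qquad Au=-u_{xxx},\quad B(u)=-uu_x,\qquad u|_{t=0}=u_0 .
\end{equation}
Write $\Phi^t$ for its flow, $e^{tA}$ for the Airy flow and $\Phi_B^t$ for the flow of the inviscid Burgers equation. With step size $\tau$ and $t_n=n\tau$, Godunov splitting is the recursion
\begin{equation}\label{godunov}
u^G_{n+1}=e^{\tau A}\Phi_B^\tau(u^G_n),\qquad u_0^G=u_0,
\end{equation}
and Strang splitting is
\begin{equation}\label{strang}
u_{n+1}=\Psi^\tau(u_n)=e^{\tau A/2}\Phi_B^\tau(e^{\tau A/2}u_n).
\end{equation}

The method goes back to Tappert \cite{Tappert} and was studied further in \cite{HKR}. Holden, Karlsen, Risebro and Tao \cite{HKRT} proved its convergence for smooth data. Holden, Lubich and Risebro \cite{HLR}, whose work is our starting point, obtained second order in $H^r$ for data in $H^{r+5}$. (Their sign convention differs from ours by $x\mapsto-x$.) Later work has mainly lowered the regularity, by filtering or by changing the scheme; see \cite{RS} and the survey \cite{BRS}. These results concern a fixed interval $[0,T]$, and the constants in their proofs grow at least exponentially with $T$. At best they reach times of order $|\log\tau|$.

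Much longer times are understood for integrable ordinary differential equations \cite[Ch.~X]{HLW}. For the KdV equation, de Frutos and Sanz-Serna \cite{FSS} showed that the leading term in the error expansion for a single soliton grows linearly or quadratically, according to the conservation properties of the method. For Schr\"odinger equations there are long-time results under a CFL condition \cite{Faou,BFG} and for solutions that scatter \cite{CS}; see also \cite{FW} on error growth in the periodic case. We know of no result beyond logarithmic times for \eqref{strang} with general data. Even the absence of shocks is in question: for a stochastically forced periodic KdV equation, the Airy--Burgers splitting almost surely breaks down after finitely many steps \cite[\S2.2]{LLZW}.

The exponential in \cite{HLR} has two sources, and we remove both. The first is the growth of the $H^s$ norm in the Burgers steps. For the exact solution the conservation laws cancel this growth. For the splitting the cancellation fails at frequencies $|\xi|\gtrsim\tau^{-1/2}$. On the line, however, such waves travel so fast that they rarely meet the bulk of the solution. We quantify this by a discrete form of Kato's smoothing estimate \cite{Kato}. The weight is built from the numerical solution, as in interaction Morawetz estimates \cite{PV}, and the estimate is applied to differences $w(x+\eta)-w(x)$, in the spirit of Kruzhkov's doubling of variables.

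The second source is the Lipschitz constant of the exact flow. Better bounds than Gronwall's are available near solitons \cite{PW}, and on the circle through Birkhoff coordinates \cite{KP}. To treat all data on the line we show that
\begin{equation}\label{U}
U(t,x;u_0)=\int_x^\infty (y-x)\,u(t,y)\,dy
\end{equation}
is a convex function of $u_0$. A convex function has its Lipschitz constant controlled by its size, and the size of $U(t,x;\cdot)-U(0,x;\cdot)$ is $O(t)$ by the conservation laws.

For the viscous Burgers equation, Hopf's formula gives the analogous convexity of the first primitive. For KdV we have not found the statement in the literature, although the ingredients of the proof are classical: Dyson's determinant \cite{Dyson}, Crum's Wronskians \cite{Crum}, and the Karlin--McGregor formula \cite{KM}. The second primitive is also central in the Lax--Levermore theory \cite{LL}. Rational approximations of the KdV phase factor were used by Kotani \cite{Kotani}, and non-intersecting paths are related to the Toda lattice in \cite{OC}.

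\section{Long-time bounds: statement of results}

We use the following standard facts. Equation \eqref{kdv} is globally well-posed in $H^j$ for $j\ge2$ and in the Schwartz class $\mathcal S$, where the solution depends smoothly on the data \cite{BS,Kato}.

Give $\partial_x^iu$ the \emph{weight} $i+2$. By integration by parts, the integral of a differential monomial of degree at least two is a combination of integrals $\int f\,(\partial_x^ju)^2dx$ of the same degree and weight, with $f$ a monomial in $u,\dots,\partial_x^ju$. We call this the \emph{reduced form}. For every $j\ge0$, solutions of \eqref{kdv} satisfy a conservation law $\partial_te_j+\partial_xJ_j=0$ \cite{KMGZ}. The density $e_j$ has weight $2j+4$ and equals $\frac12(\partial_x^ju)^2$ plus reduced monomials of degree at least three. The flux $J_j$ has weight $2j+6$, and its monomials have degree at least two.

We put $E_j=\int e_j\,dx$, so that $E_1=\int(\frac12u_x^2-\frac16u^3)\,dx$ is the Hamiltonian. The Gagliardo--Nirenberg inequalities give
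\begin{equation}\label{GN}
\bigl|E_j(u)-\tfrac12\norm{\partial_x^ju}_{L^2}^2\bigr|\le\tfrac14\norm{\partial_x^ju}_{L^2}^2+C(\norm u_{L^2}).
\end{equation}
In particular, exact solutions are bounded in $H^j$ uniformly in time.

\begin{theorem}\label{thm:reg}
{\bf (Bound in $H^s$ up to time $1/\tau$)}
Let $s\ge10$ be an integer and $\norm{u_0}_{H^s}\le M$. There are positive constants $c$, $\overline\tau$, $C$, depending only on $s$ and $M$, such that for $\tau\le\overline\tau$ and $t_n\le c/\tau$ all Burgers steps leading to $u_n$ have classical solutions, and
\[
\norm{u_n}_{H^s}\le C .
\]
Moreover $|E_1(u_n)-E_1(u_0)|\le C\tau^2$, and $|E_j(u_n)-E_j(u_0)|\le C\tau^2t_n$ for $2\le j\le s-4$.
\end{theorem}

The next two theorems concern the exact flow.

\begin{theorem}\label{thm:convex}
{\bf (Convexity and comparison)}
For every $t\ge0$ and $x\in\R$, the function $u_0\mapsto U(t,x;u_0)$ is convex on $\mathcal S$. If $u_0\le\widetilde u_0$ on $\R$, then $U(t,x;u_0)\le U(t,x;\widetilde u_0)$.
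\end{theorem}

Perturbations will be measured in the norm
\[
\tn f=\norm f_{H^4}+\sup_{x<y}\Bigl|\int_x^yf(z)\,dz\Bigr| .
\]

\begin{theorem}\label{thm:lip}
{\bf (Linear growth of perturbations)}
If $u_0$ and $\widetilde u_0$ have $H^4$ norm at most $M$, then for all $t\ge0$,
\begin{align*}
\norm{\Phi^t(u_0)-\Phi^t(\widetilde u_0)}_{L^\infty}&\le C(1+t)\,\tn{u_0-\widetilde u_0},\\
\norm{\Phi^t(u_0)-\Phi^t(\widetilde u_0)}_{L^2}&\le C(1+t)^2\,\tn{u_0-\widetilde u_0},
\end{align*}
where $C$ depends only on $M$.
\end{theorem}

Two solitons with nearly equal speeds show that the factor $1+t$ cannot be improved. Together, Theorems~\ref{thm:reg} and~\ref{thm:lip} give the main result on splitting.

\begin{theorem}\label{thm:main}
{\bf (Polynomial error growth)}
Let $\norm{u_0}_{H^{10}}\le M$. There are positive constants $c$, $\overline\tau$, $C$, depending only on $M$, such that for $\tau\le\overline\tau$ and $t_n\le c/\tau$,
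\begin{align*}
\norm{u_n-u(t_n)}_{L^\infty}&\le C\tau^2(1+t_n)^2,\\
\norm{u_n-u(t_n)}_{L^2}&\le C\tau^2(1+t_n)^3,\\
\norm{u^G_n-u(t_n)}_{L^\infty}&\le C\tau(1+t_n).
\end{align*}
\end{theorem}

Both methods therefore converge uniformly on $[0,T_\tau]\times\R$ whenever $\tau T_\tau\to0$, whatever solitons and radiation the solution contains. We do not know whether the powers of $1+t_n$ for Strang splitting can be lowered, and we have not optimized the condition $s\ge10$. The proof of Theorem~\ref{thm:reg} uses in an essential way that the domain is the line.

Below, $C$ and the constants in $O(\cdot)$ are independent of $\tau$, $n$ and $t$, except within Section~\ref{sec:convex}, where $t$ is fixed.

\section{Estimates for the Airy and Burgers steps}

In this section all solutions are Schwartz functions, $s\ge10$, and constants may depend on $s$ and on a fixed radius $R$. We take $\tau\le1$ so small that a Burgers step starting in the $H^s$ ball of radius $R$ is classical and stays in the ball of radius $2R$; see \cite[Lemma 3.2]{HLR}.

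Let $h=\sqrt\tau$ and $\delta_\eta w=w(\cdot+\eta)-w$. Fix an even, smooth $\chi\ge0$ with integral one, supported in $[-2,2]$ and positive on $[-1,1]$. With $\chi_h=h^{-1}\chi(\cdot/h)$, define
\[
[\varphi,w]=\iint\chi_h(\eta)\,\varphi(x)\,(\delta_\eta w(x))^2\,dx\,d\eta .
\]
A smooth function $a$ is called \emph{admissible} if $0<a\le C$ and $|a^{(i)}|\le Ca$ for $i\le3$. Then $a(x+\eta)\le Ca(x)$ for $|\eta|\le2$. Splitting a difference into two of half the length gives
\begin{equation}\label{double}
\frac1h\int_{|\eta|\le2h}\int a\,(\delta_\eta w)^2\,dx\,d\eta\le C[a,w].
\end{equation}
We also need Kato's identity: if $w_t=Aw$ and $\varphi=\varphi(x)$, then
\begin{equation}\label{kato}
\frac d{dt}\int\varphi w^2\,dx=\int(-3\varphi'w_x^2+\varphi'''w^2)\,dx .
\end{equation}

The first lemma shows that the gain in \eqref{kato} over one step controls the high frequencies at each single instant of that step.

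\begin{lemma}\label{lem:airy}
Let $a$ be admissible, $w(t)=e^{tA}w_0$ with $\norm{w_0}_{L^2}\le C$, and $K=\int_0^\tau[a^2,w_x(t)]\,dt$. Then for $0\le t\le\tau$,
\begin{equation}\label{airy1}
[a,w(t)]\le C(K^{1/2}+\tau).
\end{equation}
If $b=b(x)$ satisfies $|b|+|b'|\le Ca$ and $|b'''|\le C$, then also
\begin{equation}\label{airy2}
\Bigl|\int b\,(w(t)^2-w_0^2)\,dx\Bigr|\le C(K^{1/2}+\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $|\eta|\le2h$, $z=\delta_\eta w$ and $y=az$. Then $y_t+y_{xxx}=F$ with $F=3(a'z_x)_x+a'''z$, and
\[
\norm y_{H^1}^2+\norm F_{H^{-1}}^2\le C\int a^2(z_x^2+z^2)\,dx .
\]
The Fourier transform in $x$ obeys $\bigl|\partial_t|\widehat y|^2\bigr|\le2|\widehat y||\widehat F|$. Hence, for every $t_0\in[0,\tau]$,
\[
|\widehat y(t_0,\xi)|^2\le\frac1\tau\int_0^\tau|\widehat y|^2dt+2\int_0^\tau|\widehat y||\widehat F|\,dt .
\]
Multiply by $|e^{-i\eta\xi}-1|^2\le4\min(\tau\xi^2,1)$ and integrate in $\xi$. This gives
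\[
\norm{\delta_{-\eta}y(t_0)}_{L^2}^2\le C\int_0^\tau\!\!\int a^2(z_x^2+z^2)\,dx\,dt .
\]
Now $\int az^2dx=\int w\,\delta_{-\eta}y\,dx$. We average in $\eta$ and use the Cauchy--Schwarz inequality and $a^2\le Ca$. The quantity $S=\sup_{0\le t\le\tau}[a,w(t)]$ then satisfies $S^2\le C(K+\tau S)$, which proves \eqref{airy1}.

For \eqref{airy2} put $\overline w=\chi_h*w$ and $g=w+\overline w$. As $\chi$ is even, $w-\overline w=\frac12\int\chi_h\,\delta_{-\eta}\delta_\eta w\,d\eta$, so that
\[
\int b\,(w^2-\overline w^2)\,dx=\frac12\iint\chi_h\,\delta_\eta w\;\delta_\eta(bg)\,dx\,d\eta .
\]
We have $|\delta_\eta(bg)|\le Ca(|\delta_\eta g|+h|g(\cdot+\eta)|)$, and $[a,\overline w]\le C[a,w]$ by Jensen's inequality. The last integral is therefore $O(S+\tau)$.

Next, $\overline w_x=\int\chi_h'\,\delta_{-\eta}w\,d\eta$, so \eqref{double} gives $\int a\overline w_x^2\,dx\le CS/\tau$. By \eqref{kato}, $\int b\overline w^2dx$ changes by $O(S+\tau)$ on $[0,\tau]$. Now use \eqref{airy1}.
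\end{proof}

\begin{lemma}\label{lem:burgers}
Let $a$ be admissible. Let $u$ solve $u_t=B(u)$ on $[0,\tau]$, with $\norm u_{H^s}\le2R$ and $|u|+|u_x|+|u_{xx}|\le C(a+\tau)$, and put $w=\partial_x^su$. If $\norm\varphi_{W^{1,\infty}}\le C$, then
\[
[\varphi,w(\tau)]-[\varphi,w(0)]\le C\tau\bigl([a,w(\tau)]+\tau\bigr).
\]
\end{lemma}

\begin{proof}
The Leibniz rule gives, with a constant $c_s$,
\begin{equation}\label{weq}
w_t+uw_x+(s+1)u_xw=g,\qquad g=c_su_{xx}\partial_x^{s-1}u+g_1,\quad\norm{g_1}_{H^2}\le C.
\end{equation}
Let $z=\delta_\eta w$. Since $w_x(\cdot+\eta)=\partial_\eta z$,
\[
z_t+uz_x+(\delta_\eta u)\,\partial_\eta z+(s+1)\bigl(u_xz+(\delta_\eta u_x)\,w(\cdot+\eta)\bigr)=\delta_\eta g .
\]
We multiply by $2\chi_h\varphi z$ and integrate by parts in $x$ and $\eta$:
\begin{align*}
\frac d{dt}[\varphi,w]={}&\iint\Bigl(\chi_h\bigl((\varphi u)_x-2(s+1)\varphi u_x\bigr)+\varphi\,\partial_\eta(\chi_h\delta_\eta u)\Bigr)z^2\\
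&-2(s+1)\iint\chi_h\varphi\,(\delta_\eta u_x)\,z\,w(\cdot+\eta)+2\iint\chi_h\varphi\,z\,\delta_\eta g .
\end{align*}
The coefficient of $z^2$ is $O(h^{-1}(a+\tau))$ and is supported in $|\eta|\le2h$. Also $|\delta_\eta u_x|\le Ch(a+\tau)$. By \eqref{double}, the first two integrals are $O([a,w]+\tau)$.

In the third integral put $y=\delta_\eta\partial_x^{s-1}u$, so that $z=y_x$ and $\norm y_{L^2}\le Ch$. We have $\delta_\eta g=c_su_{xx}y+g_2$ with $\norm{g_2}_{H^1}\le Ch$, and hence
\[
\int\varphi z\,\delta_\eta g\,dx=-\frac{c_s}2\int(\varphi u_{xx})_xy^2\,dx-\int y\,(\varphi g_2)_x\,dx=O(\tau).
\]
Thus $|\frac d{dt}[\varphi,w]|\le C([a,w]+\tau)$. The choice $\varphi=a$ shows that $[a,w(t)]\le[a,w(\tau)]+C\tau$. Integration in time completes the proof.
\end{proof}

The weights come from a conserved density, so that they change slowly from step to step. Let $\theta(x)=1/\cosh x$, and let $e=e_3+\Lambda e_0$, with flux $J=J_3+\Lambda J_0$. For $v\ne0$ with $\norm v_{H^s}\le2R$ define
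\[
\rho_v=\theta*e(v),\qquad a_v=\rho_v^{1/2},\qquad\varphi_v(x)=\int_{-\infty}^x\rho_v\,dy .
\]

\begin{lemma}\label{lem:weight}
If $\Lambda=\Lambda(R)$ is large enough, then $a_v$ is admissible, $0\le\varphi_v\le C$, $|\rho_v''|\le Ca_v$, and $|v|+|v_x|+|v_{xx}|\le Ca_v$. If $v=\Phi_B^\tau(e^{\tau A}\widetilde v)$ with $\norm{\widetilde v}_{H^s}\le R$, then
\begin{equation}\label{switch}
|\varphi_v-\varphi_{\widetilde v}|\le C\tau(a_v+\tau).
\end{equation}
\end{lemma}

\begin{proof}
The density $e_3(v)$ is $\frac12v_{xxx}^2$ plus multiples of $vv_{xx}^2$, $v^2v_x^2$ and $v^5$. Interpolation on unit intervals gives
\[
\theta*(v_x^2+v_{xx}^2)\le\varepsilon\,\theta*v_{xxx}^2+C_\varepsilon\,\theta*v^2 .
\]
For large $\Lambda$, the function $\rho_v$ is therefore comparable to $\theta*\sum_{i\le3}(\partial_x^iv)^2$, and $\theta*|e(v)|\le C\rho_v$. The first assertions follow from $|\theta^{(i)}|\le C_i\theta$ and Sobolev's inequality.

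We have $\widetilde v=v-\tau(Av+B(v))+O(\tau^2)$ in $H^3$. By the conservation law, $e(\widetilde v)=e(v)+\tau J(v)_x+O(\tau^2)$ in $L^1$. It follows that
\[
|\varphi_v-\varphi_{\widetilde v}|\le\tau|\theta*J(v)|+C\tau^2 .
\]
Each monomial of $J$ has at least two factors and at most eight derivatives in total. So it either has a factor of order at most three, or it is
\[
(\partial_x^4v)^2=(\partial_x^3v\,\partial_x^4v)_x-\partial_x^3v\,\partial_x^5v .
\]
The remaining factors are bounded. Hence $|\theta*J(v)|\le C\theta*\sum_{i\le3}|\partial_x^iv|\le Ca_v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reg}}

It suffices to take $0\ne u_0\in\mathcal S$. Indeed, the constants will depend only on $s$ and $M$, and each step is continuous in $H^{s-1}$ on bounded subsets of $H^s$. Put $v_k=e^{-\tau A/2}u_k$. Then
\[
v_{k+1}=\Phi_B^\tau(e^{\tau A}v_k),\qquad\norm{v_k}_{H^s}=\norm{u_k}_{H^s},\qquad\norm{v_k}_{L^2}=\norm{u_0}_{L^2}.
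\]
By \eqref{GN} there is $R=R(s,M)$ such that $E_s(v_k)\le E_s(v_0)+1$ implies $\norm{v_k}_{H^s}\le R$. We assume that $\norm{v_k}_{H^s}\le R$ for $k<n$ and that $\tau t_n\le1$, and we prove
\begin{equation}\label{drift}
|E_s(v_n)-E_s(v_0)|\le C(\tau t_n)^{1/2}.
\end{equation}
If $c\le1$ is so small that $C\sqrt c\le1$, the bound in $H^s$ then follows by induction on $n$.

\subsection*{The smoothing estimate}
Write $a_k$ and $\varphi_k$ for the weights of $v_k$, and let
\[
w_k=\partial_x^sv_k,\qquad K_k=\int_0^\tau[a_k^2,\partial_xe^{tA}w_k]\,dt,\qquad I_k=[\varphi_k,w_k].
\]
Then $0\le I_k\le C$. By \eqref{kato} and \eqref{airy1},
\[
[\varphi_k,e^{\tau A}w_k]\le I_k-3K_k+C\tau(K_k^{1/2}+\tau).
\]
During the next Burgers step the solution is within $O(\tau)$ of $v_{k+1}$ in $H^3$. So Lemma~\ref{lem:burgers} applies with $a=a_{k+1}$ and $\varphi=\varphi_k$. Together with \eqref{switch} it gives
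\[
I_{k+1}\le[\varphi_k,e^{\tau A}w_k]+C\tau\bigl([a_{k+1},w_{k+1}]+\tau\bigr).
\]
We bound $[a_{k+1},w_{k+1}]$ by \eqref{airy1} if $k+1<n$, and by $C$ if $k+1=n$. Summing over $k$, and noting that $n\tau^2=\tau t_n\le1$, we find
\[
\sum_{k<n}K_k\le C+C\tau\sum_{k<n}K_k^{1/2}\le C+C(\tau t_n)^{1/2}\Bigl(\sum_{k<n}K_k\Bigr)^{1/2}.
\]
Therefore $\sum_{k<n}K_k\le C$, and
\begin{equation}\label{sumK}
\tau\sum_{k<n}(K_k^{1/2}+\tau)\le C(\tau t_n)^{1/2}.
\end{equation}

\subsection*{The drift of $E_s$}
Since $E_s$ is conserved by \eqref{kdv}, we may define
\[
G(u)=dE_s(u)[Au]=-dE_s(u)[B(u)].
\]
This functional has weight $2s+7$, and its monomials have degree at least three. Its reduced form is thus
\[
G(u)=\gamma_s\int u_x(\partial_x^su)^2dx+G_1(u),
\]
where $\gamma_s$ is a constant and $G_1$ is a combination of integrals $\int f\,(\partial_x^ju)^2dx$ with $j\le s-1$. Each $f$ involves derivatives of order at most $\min(j,2s+1-2j)$. This is at most $s-3$, because $s\ge10$.

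Along the Airy flow,
\[
\frac d{dt}\int f\,(\partial_x^ju)^2dx=\int\bigl(-3f_x(\partial_x^{j+1}u)^2+(f_{xxx}+f_t)(\partial_x^ju)^2\bigr)dx .
\]
The right-hand side is bounded on $H^s$ balls, since $f_x\in L^\infty$ and $f_{xxx},f_t,(\partial_x^ju)^2\in L^2$. Along the Burgers flow the derivative of all of $G$ is bounded. This is immediate for $G_1$, and for the first term it follows from \eqref{weq} and one integration by parts. Consequently
\begin{align*}
E_s(v_{k+1})-E_s(v_k)&=\int_0^\tau\bigl(G(e^{tA}v_k)-G(\Phi_B^t(e^{\tau A}v_k))\bigr)dt\\
&=\int_0^\tau\bigl(G(e^{tA}v_k)-G(v_k)\bigr)dt+\tau\bigl(G(v_k)-G(v_{k+1})\bigr)+O(\tau^2).
\end{align*}
With $b=\partial_xv_k$ we have $\norm{\partial_xe^{tA}v_k-b}_{L^\infty}\le C\tau$. Hence \eqref{airy2} gives
\[
G(e^{tA}v_k)-G(v_k)=\gamma_s\int b\,\bigl((e^{tA}w_k)^2-w_k^2\bigr)dx+O(\tau)=O(K_k^{1/2}+\tau).
\]
Now sum over $k<n$. The terms $\tau(G(v_k)-G(v_{k+1}))$ telescope to $O(\tau)$, and \eqref{sumK} yields \eqref{drift}.

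\subsection*{The lower invariants}
Let $F$ be the integral of a differential polynomial of weight $\omega$ whose monomials have degree at least two. Its Lie derivatives $\mathcal AF=dF[A\,\cdot]$ and $\mathcal BF=dF[B]$ are of the same type, with weight $\omega+3$. By the reduced form, such integrals are bounded on $H^s$ balls when their weight is at most $2s+5$.

We expand by Taylor's formula along the three substeps of \eqref{strang} in turn. If $\omega+3m\le2s+5$, we find that $F(u_{k+1})$ agrees up to $O(\tau^m)$ with the formal series $e^{\tau\mathcal A/2}e^{\tau\mathcal B}e^{\tau\mathcal A/2}F$, truncated before order $\tau^m$ and evaluated at $u_k$. By the Baker--Campbell--Hausdorff formula this series is
\[
\exp\bigl(\tau(\mathcal A+\mathcal B)+\tau^3\mathcal Z+\cdots\bigr)F .
\]
For $F=E_j$ with $j\le s-4$, take $m=3$. We obtain $E_j(u_{k+1})-E_j(u_k)=O(\tau^3)$, which is the claim for $E_j$.

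The operator $\mathcal Z$ is a combination of double commutators of $\mathcal A$ and $\mathcal B$. It is therefore the Lie derivative along a Hamiltonian vector field, whose Hamiltonian $H$ is a combination of double Poisson brackets of the two parts of $E_1$ and has weight $12$; cf.\ \cite[Ch.~IX]{HLW}. Antisymmetry of the bracket gives $\mathcal ZE_1=-(\mathcal A+\mathcal B)H$. Taking $m=4$ for $E_1$ and $m=2$ for $H$, we see that $E_1+\tau^2H$ changes by $O(\tau^4)$ in each step. As $n\tau^4\le c\tau^2$, the proof is complete. \qed

\section{Proof of Theorem~\ref{thm:convex}}\label{sec:convex}

The case $t=0$ is trivial, so fix $t>0$. For Schwartz solutions, \eqref{kdv} gives $U(t,x;u_0)=U(0,x;u_0)+N(t,x;u_0)$, where
\begin{equation}\label{N}
N(t,x;u_0)=\int_0^t\Bigl(\frac12\int_x^\infty u(t',y)^2\,dy-u_x(t',x)\Bigr)dt' .
\end{equation}
The functional $N$ is continuous on $H^2$, and $U(0,x;\cdot)$ is linear and continuous on $\mathcal S$. By cutting off the data we may thus assume $u_0\in C_c^\infty$.

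We recall the inverse scattering solution for such data \cite{GGKM,DT,Dyson}. Let $q=-u_0/6$ have support in $(-\infty,b)$, let $L=-\partial_x^2+q$, and fix $\gamma>\norm q_{L^\infty}^{1/2}$. For $\Rea\kappa\ge\gamma$, the function
\[
\psi(x,\kappa)=e^{\kappa x}-\bigl((L+\kappa^2)^{-1}(qe^{\kappa\,\cdot})\bigr)(x)
\]
equals $e^{\kappa x}+r(\kappa)e^{-\kappa x}$ for $x>b$. Here $r(\kappa)$ is the right reflection coefficient, continued to the wave number $i\kappa$. It is holomorphic in this half-plane, and its Born series gives
\begin{equation}\label{rbound}
|r(\kappa)|\le C|\kappa|^{-2}e^{2b\Rea\kappa}.
\end{equation}
Let $\Pi(\kappa)$ be the rank-one operator on $L^2(0,\infty)$ with kernel $e^{-\kappa(y+y')}$. Its trace norm is $1/(2\Rea\kappa)$. Dyson's formula states that $u=12\,\partial_x^2\log\det(I+\mathcal H)$, where
\begin{equation}\label{hankel}
\mathcal H(t,x)=\frac1{2\pi i}\int_{\Rea\kappa=\gamma}r(\kappa)\,e^{8\kappa^3t-2\kappa x}\,\Pi(\kappa)\,d\kappa .
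\end{equation}
(The Marchenko kernel is usually written as an integral over $\Rea\kappa=0$ plus a sum over bound states. For compactly supported $q$ the norming constants are the residues of $r$, and moving the contour merges the two parts.) The operator $\mathcal H$ and its $x$-derivatives decay exponentially as $x\to\infty$. Hence
\begin{equation}\label{dyson}
\det(I+\mathcal H(t,x))=\exp\bigl(U(t,x;u_0)/12\bigr).
\end{equation}

We shall obtain this determinant as a limit of Wronskians. For real numbers $\gamma<\kappa_1<\dots<\kappa_n$ define
\[
W(x;u_0)=\frac{\det\bigl(\partial_x^{i-1}\psi(x,\kappa_j)\bigr)_{i,j=1}^n}{\det\bigl(\partial_x^{i-1}e^{\kappa_jx}\bigr)_{i,j=1}^n}.
\]
The denominator is positive and independent of $u_0$. Whenever several data are compared, we use the same $\gamma$, $b$ and $\kappa_j$ for all of them.

\begin{lemma}\label{lem:wronski}
The function $W(x;\cdot)$ is nonnegative and nondecreasing, and for $0<\lambda<1$,
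\[
W\bigl(x;(1-\lambda)u_0+\lambda\widetilde u_0\bigr)\le W(x;u_0)^{1-\lambda}\,W(x;\widetilde u_0)^\lambda .
\]
\end{lemma}

\begin{proof}
Let $\psi_j(\sigma,x)$ solve $\partial_\sigma\psi_j=-(L+\kappa_j^2)\psi_j$ with $\psi_j(0,x)=e^{\kappa_jx}$. Then
\[
\psi_j(\sigma,\cdot)=e^{\kappa_j\cdot}-\int_0^\sigma e^{-\sigma'(L+\kappa_j^2)}(qe^{\kappa_j\cdot})\,d\sigma' .
\]
The operator $L+\kappa_j^2$ is strictly positive, so $\psi_j(\sigma,x)\to\psi(x,\kappa_j)$ as $\sigma\to\infty$.

Let $X_1,\dots,X_n$ be independent Brownian motions with generator $\partial_x^2$, started at $x_1<\dots<x_n$. By the Feynman--Kac formula and multilinearity,
\[
\det\bigl(\psi_j(\sigma,x_i)\bigr)=e^{-\sigma\sum_j\kappa_j^2}\,\mathbb E\Bigl[\exp\Bigl(\frac16\sum_i\int_0^\sigma u_0(X_i(\sigma'))\,d\sigma'\Bigr)\det\bigl(e^{\kappa_jX_i(\sigma)}\bigr)\Bigr].
\]
Following \cite{KM}, exchange the first two paths that collide, from the time of their collision onwards. This preserves the law of the paths and the exponential factor, and it changes the sign of the determinant. So only paths without collision contribute to the expectation. For these, $X_1(\sigma)<\dots<X_n(\sigma)$, and the generalized Vandermonde determinant $\det(e^{\kappa_jX_i(\sigma)})$ is positive.

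Thus $\det(\psi_j(\sigma,x_i))$ is the integral, against a positive measure independent of $u_0$, of the exponential of a positive linear functional of $u_0$. It is nonnegative and nondecreasing in $u_0$, and it is logarithmically convex by H\"older's inequality. These properties persist when we let $\sigma\to\infty$, divide by $\prod_{i<l}(x_l-x_i)$, and let all $x_i$ tend to $x$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\beta_n=(n/(12t))^{1/3}$. For large $n$ choose $\kappa_1<\dots<\kappa_n$ in $[\beta_n,\beta_n+1]$, and put $x_n=x+\sum_j\kappa_j^{-1}$. Then
\[
\lim_{n\to\infty}W(x_n;u_0)=\det(I+\mathcal H(t,x)).
\]
\end{lemma}

\begin{proof}
We have $x_n\to\infty$, so we may assume $x_n>b$. Let $p(\kappa)=\prod_j(\kappa-\kappa_j)$. In the numerator of $W$, remove the factor $e^{\kappa_jx_n}$ from column $j$ and multiply by the inverse of the Vandermonde matrix $(\kappa_j^{i-1})$. Lagrange interpolation at the nodes $\kappa_1,\dots,\kappa_n$ gives
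\[
W(x_n;u_0)=\det\Bigl(\delta_{ij}-\frac{p(-\kappa_j)\,r(\kappa_j)\,e^{-2\kappa_jx_n}}{(\kappa_i+\kappa_j)\,p'(\kappa_i)}\Bigr).
\]
Conjugation by a diagonal matrix replaces $p'(\kappa_i)$ by $p'(\kappa_j)$. Since $1/(\kappa_i+\kappa_j)$ is the Gram matrix of the functions $e^{-\kappa_jy}$, we get $W(x_n;u_0)=\det(I+\mathcal H_n)$ with
\begin{align*}
\mathcal H_n&=-\sum_j\frac{p(-\kappa_j)}{p'(\kappa_j)}\,r(\kappa_j)\,e^{-2\kappa_jx_n}\,\Pi(\kappa_j)\\
&=\frac1{2\pi i}\int_{\Rea\kappa=\gamma}r(\kappa)\,m_n(\kappa)\,e^{-2\kappa x}\,\Pi(\kappa)\,d\kappa,
\qquad m_n(\kappa)=\prod_j\frac{\kappa_j+\kappa}{\kappa_j-\kappa}\,e^{-2\kappa/\kappa_j}.
\end{align*}
The second equality follows by closing the contour to the right, which \eqref{rbound} and $x_n>b$ allow.

For fixed $\kappa$,
\[
m_n(\kappa)=\exp\Bigl(\frac23\kappa^3\sum_j\kappa_j^{-3}+O(n\beta_n^{-5})\Bigr)\longrightarrow e^{8\kappa^3t}.
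\]
On the line $\Rea\kappa=\gamma$, each factor of $m_n$ has its largest modulus at $\kappa=\gamma$. So $|m_n(\kappa)|\le m_n(\gamma)\le C$ there. By \eqref{rbound} and dominated convergence, $\mathcal H_n\to\mathcal H(t,x)$ in trace norm, and the determinants converge.
\end{proof}

By the two lemmas and \eqref{dyson}, the function $u_0\mapsto\exp(U(t,x;u_0)/12)$ is nondecreasing and logarithmically convex. This is the assertion of the theorem. \qed

\section{Proof of Theorem~\ref{thm:lip}}

By Theorem~\ref{thm:convex} and continuity, $N(t,x;\cdot)$ is convex on $H^2$. By \eqref{N} and the uniform $H^2$ bound for solutions, $|N(t,x;\cdot)|\le Ct$ on the ball of radius $M+1$. A convex function bounded in modulus by $m$ on that ball has Lipschitz constant at most $2m$ on the ball of radius $M$. On the latter ball we therefore have
\begin{equation}\label{weaklip}
\sup_x|N(t,x;u_0)-N(t,x;\widetilde u_0)|\le Ct\,\norm{u_0-\widetilde u_0}_{H^2}.
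\end{equation}
It remains to recover two derivatives in $x$ without losing a power of $t$.

Cutting off and mollifying both data increases $\tn{u_0-\widetilde u_0}$ and the $H^4$ norms by at most a constant factor. So we may take the data in $\mathcal S$. After differentiating the flow along the segment from $\widetilde u_0$ to $u_0$, it suffices to prove
\begin{equation}\label{lin}
\norm{v(t)}_{L^\infty}\le C(1+t)\tn{v_0},\qquad\norm{v(t)}_{L^2}\le C(1+t)^2\tn{v_0}
\end{equation}
for Schwartz solutions of the linearized equation
\[
v_t+(uv)_x+v_{xxx}=0,\qquad v(0)=v_0 .
\]
Here $u$ is a Schwartz solution of \eqref{kdv} with $\norm{u(t)}_{H^4}\le C$.

For such $v$ and fixed $t$, let
\[
D[v](x)=\int_x^\infty(y-x)\,\bigl(v(t,y)-v_0(y)\bigr)\,dy .
\]
This is the derivative of $N(t,x;\cdot)$ in the direction $v_0$. Hence \eqref{weaklip} gives
\begin{equation}\label{D}
v(t)=v_0+D[v]'',\qquad\norm{D[v]}_{L^\infty}\le Ct\,\norm{v_0}_{H^2}.
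\end{equation}

We now use Lenard's recursion operator \cite{GGKM}. Let $V=-\int_x^\infty v\,dy$ and
\[
v^*=v_{xx}+\tfrac23uv+\tfrac13u_xV .
\]
Then $v^*$ is again a Schwartz solution of the linearized equation. To check this, put $\mathcal D=\partial_t+u\partial_x+\partial_x^3$. The functions $u$ and $V$ are annihilated by $\mathcal D$, and $u_x$ and $v$ by $\mathcal D+u_x$. It follows that
\begin{align*}
(\mathcal D+u_x)v_{xx}&=-2u_xv_{xx}-3u_{xx}v_x-u_{xxx}v,\\
(\mathcal D+u_x)(uv)&=3u_xv_{xx}+3u_{xx}v_x,\\
(\mathcal D+u_x)(u_xV)&=3u_{xx}v_x+3u_{xxx}v,
\end{align*}
so that $(\mathcal D+u_x)v^*=0$.

Since $\norm{v^*(0)}_{H^2}\le C\tn{v_0}$, the estimate \eqref{D} shows that both $D=D[v]$ and $D^*=D[v^*]$ are bounded by $Ct\tn{v_0}$ in $L^\infty$. Insert $v(t)=v_0+D''$ and $V(t)=V(0)+D'$ into the identity $v^*(t)=v^*(0)+(D^*)''$. With $u=u(t)$ we obtain
\[
D''''+\tfrac23uD''+\tfrac13u_xD'=(D^*)''+g,\qquad\norm g_{L^\infty}\le C\tn{v_0}.
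\]
The bounded function $Y=D''-D^*+\frac23uD$ thus satisfies
\[
Y-Y''=D''-D^*+\tfrac23uD-(u_xD)'+\tfrac13u_{xx}D-g .
\]
The operators $(1-\partial_x^2)^{-1}\partial_x^j$ with $j=0,1,2$ are bounded on $L^\infty$. Therefore $Y$, and with it $D''$, is bounded by $C(1+t)\tn{v_0}$. This is the first inequality in \eqref{lin}.

The second follows from the first by integrating
\[
\frac d{dt}\norm v_{L^2}^2=-\int u_xv^2\,dx\le\norm{u_x}_{L^2}\norm v_{L^\infty}\norm v_{L^2}.
\]
This completes the proof. \qed

\section{Local error and proof of Theorem~\ref{thm:main}}

As before, we may assume that the data are Schwartz functions.

\begin{lemma}\label{lem:local}
If $\norm v_{H^{10}}\le R$ and $\tau$ is sufficiently small, depending on $R$, then
\[
\tn{\Psi^\tau(v)-\Phi^\tau(v)}\le C(R)\,\tau^3 .
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 6.1]{HLR}, the local error is $O(\tau^3)$ in $H^r$, $r\ge1$, uniformly on bounded subsets of $H^{r+5}$. The case $r=4$ covers the first part of the norm.

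For the second part, the variation-of-constants formula gives $\Psi^\tau(v)-\Phi^\tau(v)=\partial_xP(\tau)$ with
\[
P(\tau)=\frac12\int_0^\tau\Bigl(e^{(\tau-t)A}\bigl(\Phi^t(v)\bigr)^2-e^{\tau A/2}\bigl(\Phi_B^t(e^{\tau A/2}v)\bigr)^2\Bigr)dt .
\]
Each differentiation with respect to $\tau$ costs at most three derivatives in $x$. For the Burgers term this follows from the energy estimate for the linearized Burgers equation. Hence $P'''$ is bounded in $H^1$. Because $\partial_xP(\tau)=O(\tau^3)$, the functions $P(0),P'(0),P''(0)\in H^1$ are constant in $x$, and so they vanish. Thus $\norm{P(\tau)}_{L^\infty}\le C\tau^3$.
\end{proof}

We propagate the local errors by the exact flow, as in \cite{HLR}:
\[
u_n-u(t_n)=\sum_{k=0}^{n-1}\Bigl(\Phi^{t_{n-k-1}}\bigl(\Psi^\tau(u_k)\bigr)-\Phi^{t_{n-k-1}}\bigl(\Phi^\tau(u_k)\bigr)\Bigr).
\]
For $t_n\le c/\tau$, Theorem~\ref{thm:reg} keeps all $u_k$ in a fixed ball of $H^{10}$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:lip}, each term is $O((1+t_n)\tau^3)$ in $L^\infty$ and $O((1+t_n)^2\tau^3)$ in $L^2$. There are $t_n/\tau$ terms, which proves the bounds for Strang splitting.

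For \eqref{godunov}, the functions $\widetilde u_n=e^{-\tau A/2}u_n^G$ are the Strang iterates with initial value $\widetilde u_0=e^{-\tau A/2}u_0$. We have $\tn{\widetilde u_0-u_0}\le C\tau$, and Theorem~\ref{thm:reg} gives $\norm{u_n^G-\widetilde u_n}_{L^\infty}\le C\tau$. The bound just proved and Theorem~\ref{thm:lip} now yield
\[
\norm{u_n^G-u(t_n)}_{L^\infty}\le C\tau+C\tau^2(1+t_n)^2+C\tau(1+t_n).
\]
Since $\tau(1+t_n)\le1+c$, the right-hand side is at most $C\tau(1+t_n)$. \qed

\end{document}
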